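\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{notation}{Notation}

\def\h{\mathcal H}
\def\F{\mathcal F}
\def\L{\mathcal L}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\begin{document}
\title{Avoiding Berge cycles of consecutive lengths,\\ the sharp bound for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verstra\"ete conjectured, and Jiang and Ma proved, that an $r$-uniform hypergraph without Berge cycles of $k$ consecutive lengths has average degree $O(k^{r-1})$. We find the sharp bound for every $r\ge3$ and all sufficiently large $k$: such a hypergraph on $n$ vertices has at most $\frac{n-1}{k-1}\binom kr$ hyperedges. We characterize the case of equality, and we also find the sharp bound for hypergraphs with no Berge cycle of length divisible by $k$.
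\end{abstract}

An \emph{$r$-graph} $\h$ consists of a finite vertex set $V(\h)$ and a set $E(\h)$ of $r$-element subsets of $V(\h)$, called hyperedges. We write $e(\h)=\abs{E(\h)}$, and $K_t^r$ stands for the complete $r$-graph on $t$ vertices. An $r$-graph is \emph{linear} if any two of its hyperedges share at most one vertex.

\begin{defi}
For $l\ge2$, a \emph{Berge cycle} of length $l$ is a cyclic sequence $v_1,h_1,\dots,v_l,h_l$ of distinct vertices and distinct hyperedges in which each hyperedge contains the two vertices next to it. A \emph{Berge path} is a non-cyclic sequence of the same kind that starts and ends with a vertex. Its length is its number of hyperedges.
\end{defi}

\begin{notation}
The \emph{2-shadow} $\partial_2\h$ is the graph on $V(\h)$ whose edges are the pairs covered by hyperedges. The \emph{incidence graph} of $\h$ is the bipartite graph on $V(\h)\cup E(\h)$ that joins each hyperedge to its vertices. We write $\h[S]$ for the $r$-graph induced by $S$, and $N_s(G)$ for the number of copies of $K_s$ in a graph $G$.

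We call $\h$ a \emph{$K_t^r$-tree} if $\partial_2\h$ is connected and each of its blocks induces $K_t^r$ in $\h$. A single vertex also counts as a $K_t^r$-tree.
\end{notation}

\section{Background and our results}

For $t\ge r$, a $K_t^r$-tree on $n$ vertices exists whenever $t-1$ divides $n-1$. It has $\frac{n-1}{t-1}\binom tr$ hyperedges, and the lengths of its Berge cycles lie between $2$ and $t$. F\"uredi, Kostochka and Luo showed that these hypergraphs are extremal in the analogue of the Erd\H{o}s--Gallai theorem on long cycles.

\begin{thm}[F\"uredi, Kostochka, Luo \cite{FKL}]\label{FKL}
Let $r\ge3$ and $k\ge r+3$. If all Berge cycles of an $n$-vertex $r$-graph $\h$ are shorter than $k$, then $e(\h)\le\frac{n-1}{k-2}\binom{k-1}{r}$, with equality exactly for the $K_{k-1}^r$-trees.
\end{thm}

Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins and Zamora \cite{EGMSTZ} extended this to $k=r+2$, and proved the sharp bound $n-1$ for $k=r+1$.

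These theorems produce one long cycle and give no control over its length. A natural stronger request is a whole interval of lengths. For graphs no linear number of edges guarantees two consecutive lengths, because of bipartite graphs. For $r\ge3$, Verstra\"ete \cite{V} conjectured that an $r$-graph without Berge cycles of $k$ consecutive lengths has average degree $O(k^{r-1})$ as $k\to\infty$. This was proved by Jiang and Ma.

\begin{thm}[Jiang, Ma \cite{JM}]\label{JM}
Let $r\ge3$, and let $\h$ be an $r$-graph without Berge cycles of $k$ consecutive lengths. Then the average degree of $\h$ is $O_r(k^{r-1})$. If $\h$ is linear, then its average degree is less than $7r(k+2)$.
\end{thm}

The first bound has the right order of magnitude. As far as we know, the sharp form of Verstra\"ete's conjecture has remained open for every $r\ge3$. We settle it for all $r$ and all large $k$.

\begin{thm}\label{consecutive}
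Let $r\ge3$, $k\ge\max\{r+3,10^7\}$ and $n\ge1$. If an $n$-vertex $r$-graph $\h$ does not contain Berge cycles of $k$ consecutive lengths, then $e(\h)\le\frac{n-1}{k-1}\binom kr$. Equality holds if and only if $\h$ is a $K_k^r$-tree.
\end{thm}

We also obtain sharp bounds for cycle lengths modulo $k$. Part (i) below shows that the bound of Theorem \ref{consecutive} is also the sharp threshold for containing Berge cycles of all lengths modulo $k$.

\begin{thm}\label{mod}
Let $r\ge3$, $k\ge10^7$ and $n\ge1$, and let $\h$ be an $n$-vertex $r$-graph.
\begin{enumerate}[label=(\roman*)]
\item If $k\ge r+3$ and no Berge cycle of $\h$ has length $1$ modulo $k$, then $e(\h)\le\frac{n-1}{k-1}\binom kr$, with equality exactly for the $K_k^r$-trees.
\item If $k\ge r+4$ and no Berge cycle of $\h$ has length divisible by $k$, then $e(\h)\le\frac{n-1}{k-2}\binom{k-1}r$, with equality exactly for the $K_{k-1}^r$-trees.
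\end{enumerate}
\end{thm}

Both theorems come from one statement, which also strengthens Theorem \ref{FKL} in its range. Call $\h$ \emph{$k$-rich} if it contains Berge cycles of all the lengths $2,3,\dots,k$, or Berge cycles of some $k$ consecutive lengths.

\begin{thm}\label{main}
Let $r\ge3$, $k\ge\max\{r+4,10^7\}$ and $n\ge1$. If an $n$-vertex $r$-graph $\h$ is not $k$-rich, then $e(\h)\le\frac{n-1}{k-2}\binom{k-1}r$. Equality holds if and only if $\h$ is a $K_{k-1}^r$-tree.
\end{thm}

The deduction takes only a few lines, so we give it now.

\begin{proof}[Proof of Theorems \ref{consecutive} and \ref{mod}]
A $(k+1)$-rich hypergraph has Berge cycles of $k$ consecutive lengths, and hence one of length $1$ modulo $k$. So Theorem \ref{consecutive} and Theorem \ref{mod}(i) follow from Theorem \ref{main} applied with $k+1$. A $k$-rich hypergraph has a Berge cycle of length divisible by $k$, so Theorem \ref{mod}(ii) follows from Theorem \ref{main} applied with $k$.
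\end{proof}

We have not optimized the constant $10^7$. Our proof does not cover small $k$, nor the range $k\le r+3$ of Theorem \ref{main}.

One step of the proof resembles the method of \cite{EGMSTZ}. There the vertices are matched to hyperedges containing them, and shifting the matching along a path traps all the hyperedges that can be reached inside one block. We match pairs instead of vertices. The shifts then trap all but $O(kn)$ hyperedges as cliques of a graph whose cycles are Berge cycles. The decomposition obtained in this way (Lemma \ref{matching}) is essentially the one used in \cite{FKL} and by Gerbner, Methuku and Palmer \cite{GMP}.

The main new step is to count the cliques of this graph when arbitrarily long cycles are allowed (Lemma \ref{block}). We do so by playing two bounds against each other: small wheels force few cliques per edge, while a large wheel forces few edges. Wheels were used to relate cliques to consecutive cycle lengths by Ning and Peng \cite{NP}. The idea of adding the path lengths of a dense core to those of the rest of the graph comes from Liu and Ma \cite{LM} and Gao, Huo, Liu and Ma \cite{GHLM}.

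\vspace{2mm}

\textbf{Structure of the paper:} Section \ref{basic} collects the tools. Section \ref{cliques} bounds the number of cliques in a block, and Section \ref{proof} contains the proof of Theorem \ref{main}.

\section{Basic Lemmas}\label{basic}

Besides the linear case of Theorem \ref{JM}, we use three known results about graphs.

\begin{thm}[Gao, Huo, Liu, Ma \cite{GHLM}]\label{GHLM}
Let $d\ge1$, and let $x,y$ be distinct vertices of a $2$-connected graph of minimum degree at least $d+1$. Then there are $d$ paths between $x$ and $y$ whose lengths form an arithmetic progression with difference $1$ or $2$.
\end{thm}

\begin{thm}[Luo \cite{Luo}]\label{Luo}
Let $l\ge4$ and $s\ge2$. If a graph $G$ on $t\ge1$ vertices has no cycle of length at least $l$, then $N_s(G)\le\frac{t-1}{l-2}\binom{l-1}{s}$.
\end{thm}

(For $t<l$ this is just the trivial bound $N_s(G)\le\binom ts$, weakened.)

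\begin{thm}[Bondy \cite{Bondy}]\label{Bondy}
A graph on $n\ge3$ vertices with minimum degree greater than $n/2$ has cycles of all the lengths $3,4,\dots,n$.
\end{thm}

From now on we fix $r\ge3$ and $k\ge\max\{r+4,10^7\}$, and we put
\[
c=\frac1{k-2}\binom{k-1}{r}.
\]

\begin{lem}\label{estimates}
The following hold, where $t$, $b$ and $l$ are integers.
\begin{enumerate}[label=(\alph*)]
\item $c\ge k^2/7$. If $4\le r\le k-5$, then $c\ge k^3/25$.
\item If $1\le t\le k-1$, then $\binom tr\le c(t-1)$, with equality only for $t=1$ and $t=k-1$.
\item If $0\le b\le0.57(k-2)$, then $\binom b{r-1}\le0.98c$.
\item If $4\le l\le k-1$, then $\frac{1}{r(l-2)}\binom{l-1}{r-1}\le\frac{cl}{(k-3)^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), we have $\binom{k-1}r\ge\binom{k-1}3$ since $3\le r\le k-4$, and $\binom{k-1}r\ge\binom{k-1}4$ if $4\le r\le k-5$. Part (b) holds because $\binom tr/(t-1)$ is strictly increasing for $t\ge r$. For the other two parts, note that $\binom{k-2}{r-1}\le rc$. Hence
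\[
\binom b{r-1}\le0.57^{r-1}\binom{k-2}{r-1}\le r\cdot 0.57^{r-1}c\le3\cdot0.57^2c\le0.98c.
\]
Since $r-1\ge2$, we also have
\[
\binom{l-1}{r-1}\le\frac{(l-1)(l-2)}{(k-2)(k-3)}\binom{k-2}{r-1}\le\frac{l(l-2)}{(k-3)^2}\,rc. \qedhere
\]
\end{proof}

\begin{lem}\label{dense}
Let $d\ge1$ be an integer. A graph with $t\ge1$ vertices and more than $d(t-1)$ edges has a $2$-connected subgraph of minimum degree at least $d+1$.
\end{lem}

\begin{proof}
Take a non-empty subgraph $F$ with $e(F)>d(\abs{V(F)}-1)$ and as few vertices as possible. It has at least three vertices. A vertex of degree at most $d$ could be deleted, so there is none. If $F$ were not $2$-connected, it would be the union of two smaller graphs sharing at most one vertex, and one of them would satisfy the same inequality.
\end{proof}

The next lemma is the matching step.

\begin{lem}\label{matching}
The hyperedges of any $r$-graph $\h$ can be split between two $r$-graphs $\h_1$ and $\h_2$ on $V(\h)$ so that
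\begin{enumerate}[label=(\alph*)]
\item there is an injection $\phi:E(\partial_2\h_1)\to E(\h_1)$ with $p\subset\phi(p)$ for every $p$;
\item there is an injection $\psi$ from $E(\h_2)$ to the pairs of vertices with $\psi(h)\subset h$ for every $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a largest matching between hyperedges and pairs contained in them. Put a hyperedge $h$ into $\h_1$ if there is a sequence $h_0,p_1,h_1,\dots,p_j,h_j=h$ of distinct hyperedges and pairs, with $j\ge0$, such that $h_0$ is unmatched, $p_i\subset h_{i-1}$, and $p_i$ is matched to $h_i$ for each $i\ge1$. Put the other hyperedges into $\h_2$. They are all matched, which gives (b).

Let $p$ be a pair contained in such a hyperedge $h$. If $p$ were unmatched, we could shift each $p_i$ to $h_{i-1}$ and match $p$ to $h$, obtaining a larger matching. So $p$ is matched to some hyperedge $\phi(p)$. Either $\phi(p)$ is already in the sequence, or the sequence can be continued by $p,\phi(p)$. In both cases $\phi(p)\in E(\h_1)$, which gives (a).
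\end{proof}

Now we show that the second part is small.

\begin{lem}\label{sparse}
Let $\h_2$ be an $n$-vertex $r$-graph with an injection $\psi$ as in Lemma \ref{matching}(b). If $\h_2$ does not contain Berge cycles of $k$ consecutive lengths, then $e(\h_2)\le35kn$.
\end{lem}

\begin{proof}
For each hyperedge $h$ choose a vertex $z_h\in h\setminus\psi(h)$, and let $T_h=\psi(h)\cup\{z_h\}$. Let $\L$ be a maximal set of hyperedges whose triples $T_h$ pairwise share at most one vertex. These triples form a linear $3$-graph, and each of its Berge cycles gives one of the same length in $\h_2$. So $\abs{\L}<7(k+2)n$ by Theorem \ref{JM}.

Let $P$ be the set of the $3\abs{\L}$ pairs covered by these triples, and let $\F$ be the set of hyperedges $h$ with $\psi(h)\notin P$. Then $\F\cap\L=\emptyset$ and $e(\h_2)\le\abs{\F}+21(k+2)n$. If $h\in\F$, then by the maximality of $\L$ some pair of $T_h$ lies in $P$, and this pair is not $\psi(h)$. Thus some hyperedge $g_h\in\L$ contains $z_h$ and a vertex of $\psi(h)$.

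Place each vertex into one of three sets $X,Y,Z$, uniformly and independently at random. Let $B$ be the bipartite graph formed by those pairs $\psi(h)$, $h\in\F$, that join $X$ to $Y$ and satisfy $z_h\in Z$. Fix an outcome in which $e(B)$ is at least its expectation $\frac2{27}\abs{\F}$.

A cycle of length $l$ in $B$ gives a Berge cycle of length $l$ with hyperedges in $\F$. It also gives one of length $l+1$. Indeed, take an edge $xy=\psi(h)$ of the cycle, named so that $x\in g_h$, and replace $x,h,y$ by $x,g_h,z_h,h,y$. Neither $z_h$ nor $g_h$ was used before.

Suppose that $e(B)>kn$. By Lemma \ref{dense} and Theorem \ref{GHLM}, the ends of some edge of $B$ are joined by $k$ paths whose lengths form a progression. Its difference is $2$, as $B$ is bipartite. At least $k-1$ of the paths form cycles with this edge. By the previous paragraph, $\h_2$ has Berge cycles of $2(k-1)$ consecutive lengths, a contradiction. Therefore $\abs{\F}\le\frac{27}2kn$, and $e(\h_2)\le\frac{27}2kn+21(k+2)n\le35kn$.
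\end{proof}

A \emph{wheel} consists of a cycle, called the rim, and a further vertex, called the hub, that is adjacent to the whole rim. We now enlarge a wheel to a set which has many path lengths and to which no outside vertex sends many edges.

\begin{lem}\label{core}
Let $W$ be the vertex set of a wheel on $w\ge6$ vertices in a graph $D$. Then there is a set $Q\supseteq W$, of size $q$ say, such that
\begin{enumerate}[label=(\alph*)]
\item any two vertices of $Q$ are joined in $D[Q]$ by paths of all the lengths $4,5,\dots,q-1$;
\item $D[Q]$ has cycles of all the lengths $3,4,\dots,q$;
\item every vertex outside $Q$ has at most $q-\frac w2+1$ neighbors in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a set $Q\supseteq W$ \emph{good} if any two distinct vertices $u,v\in Q$ are joined in $D[Q]$ by paths of all lengths from $2+\abs{\{u,v\}\setminus W}$ to $\abs Q-1$.

We first check that $W$ is good. The condition is clear if $u$ or $v$ is the hub. Otherwise $u$ and $v$ cut the rim into two arcs, with $a$ and $a'$ inner vertices, where $a+a'=w-3$. For $0\le i\le a$ and $0\le i'\le a'$, take $i$ steps from $u$ along the first arc, take $i'$ steps from $v$ along the second arc, and join the two ends through the hub. This path has length $i+i'+2$, so we obtain all lengths from $2$ to $w-1$.

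Let $Q$ be a maximal good set. Then (a) holds, and (b) follows by taking $uv$ to be an edge of the wheel. Suppose that $x\notin Q$ has more than $q-\frac w2+1$ neighbors in $Q$. Then $x$ has more than $\frac q2+1$ neighbors in $Q$, and at least two neighbors in $W$. We show that $Q\cup\{x\}$ is good, which contradicts maximality.

Two vertices $u,v\in Q$ are joined by a Hamiltonian path of $D[Q]$. Some two consecutive vertices of this path are neighbors of $x$. Inserting $x$ between them gives a path of length $q$, the only new length required. For the pair $x,v$ with $v\in Q$, choose a neighbor $y\in W\setminus\{v\}$ of $x$. Adding the edge $xy$ to the paths between $y$ and $v$ gives all lengths from $3+\abs{\{v\}\setminus W}$ to $q$, as required.
\end{proof}

\begin{lem}\label{outside}
Let $D$ be a $2$-connected graph without cycles of $k$ consecutive lengths, and let $2\le s\le k$. Suppose that $Q\subseteq V(D)$, $\abs Q\ge2$, and that any two vertices of $Q$ are joined in $D[Q]$ by paths of $s$ consecutive lengths. Then every subgraph of $D-Q$ with $t\ge1$ vertices has at most $(k-s+1)(t-1)$ edges.
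\end{lem}

\begin{proof}
Put $d=k-s+1$. If the statement fails, then by Lemma \ref{dense} the graph $D-Q$ has a $2$-connected subgraph $F$ of minimum degree at least $d+1$. By Menger's theorem there are two disjoint paths from $Q$ to $V(F)$ with no inner vertex in $Q\cup V(F)$. Their ends in $Q$ are joined in $D[Q]$ by paths of $s$ consecutive lengths. By Theorem \ref{GHLM}, their ends in $F$ are joined in $F$ by $d$ paths whose lengths form a progression with difference $1$ or $2$. Since $s\ge2$, the sums of one length of each kind form an interval of at least $s+d-1=k$ integers. So $D$ has cycles of $k$ consecutive lengths, a contradiction.
\end{proof}

\section{Counting cliques in a block}\label{cliques}

We say that a graph is \emph{flexible} if any two of its vertices are joined by paths of at least $0.9k$ consecutive lengths.

\begin{lem}\label{block}
Let $D$ be a $2$-connected graph on $t$ vertices. Suppose that $D$ does not have cycles of $k$ consecutive lengths, and that one of $3,4,\dots,k$ is not a cycle length of $D$. Then
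\[
N_r(D)\le0.999c(t-1)+0.001ck.
\]
If $D$ is not flexible, then $N_r(D)\le0.999c(t-1)$.
\end{lem}

\begin{proof}
We may assume that $D$ contains a triangle, as otherwise $N_r(D)=0$. We start with the bound that is useful when the wheels are small.

\begin{claim}\label{link}
If $4\le l\le k-1$ and every wheel in $D$ has at most $l$ vertices, then
\[
N_r(D)\le\frac{2cl}{(k-3)^2}\,e(D).
\]
\end{claim}

\begin{proof}
The neighborhood of a vertex $v$ contains no cycle of length at least $l$. By Theorem \ref{Luo}, $v$ lies in at most $\frac{d_D(v)}{l-2}\binom{l-1}{r-1}$ copies of $K_r$. Sum this over $v$, divide by $r$, and apply Lemma \ref{estimates}(d).
\end{proof}

Suppose first that every wheel in $D$ has at most $k/3$ vertices. Apply Lemma \ref{outside} with $Q$ a triangle and $s=2$. We get $e(D)\le3+3(t-3)+(k-1)(t-3)\le(k+2)(t-1)$. Claim \ref{link} with $l=\lfloor k/3\rfloor$ then gives $N_r(D)\le0.7c(t-1)$, and we are done.

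So let a largest wheel in $D$ have $w>k/3$ vertices, and take $Q$ and $q$ from Lemma \ref{core}. By Lemma \ref{core}(b) we have $w\le q\le k-1$. Put
\[
d=k-q+5\qquad\text{and}\qquad j=q-\frac w2+1.
\]
Every vertex outside $Q$ has at most $j$ neighbors in $Q$. By Lemma \ref{outside} with $s=q-4$, every non-empty subgraph of $D-Q$ has fewer than $d$ times as many edges as vertices. We distinguish two cases according to the size of the wheel.

\vspace{2mm}

\textbf{Case 1: $w\le0.96k$.} We have $d+j=k-\frac w2+6\ge\frac q2$, so
\[
e(D)\le\binom q2+(d+j)(t-q)\le\left(k-\frac w2+6\right)(t-1).
\]
Also $w(2k-w)\le0.96\cdot1.04k^2=0.9984k^2$. Hence Claim \ref{link} with $l=w$ gives
\[
N_r(D)\le\frac{w(2k-w+12)}{(k-3)^2}\,c(t-1)\le\frac{0.9984k^2+12k}{(k-3)^2}\,c(t-1)\le0.999c(t-1).
\]

\vspace{2mm}

\textbf{Case 2: $w>0.96k$.} Here $D$ is flexible. Indeed, any two vertices of $D$ can be joined to $Q$ by two disjoint (possibly trivial) paths that meet $Q$ only in their last vertices. Lemma \ref{core}(a) then supplies $q-4\ge0.9k$ consecutive lengths.

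Every non-empty subgraph of $D-Q$ has a vertex of degree less than $2d$. So we can delete the vertices outside $Q$ one at a time in such a way that each of them, when deleted, has degree at most
\[
2d+j=2k-q-\frac w2+11\le2k-\frac{3w}2+11\le0.56k+11\le0.57(k-2).
\]
By Lemma \ref{estimates}(c), each deletion destroys at most $0.98c$ copies of $K_r$. Using Lemma \ref{estimates}(b) for the copies inside $Q$, we obtain
\[
N_r(D)\le c(q-1)+0.98c(t-q)\le0.999c(t-1)+0.001ck. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

A $K_{k-1}^r$-tree on $n$ vertices has $c(n-1)$ hyperedges and is not $k$-rich. It remains to prove that if $\h$ is not $k$-rich and $e(\h)\ge c(n-1)$, then $\h$ is a $K_{k-1}^r$-tree. This gives both the bound and the case of equality.

The proof is by induction on $n$. For $n\le k-1$ the statement follows from Lemma \ref{estimates}(b), so let $n\ge k$. No subhypergraph of $\h$ is $k$-rich, so the induction hypothesis applies to all those with fewer vertices. As in \cite{EGMSTZ}, we begin with two reductions.

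\begin{enumerate}
\item[(1)] Every vertex lies in at least $c$ hyperedges.

Otherwise we delete such a vertex with its hyperedges, and induction gives $e(\h)<c(n-2)+c=c(n-1)$.

\item[(2)] We may assume that the incidence graph $I$ of $\h$ is $2$-connected.

Suppose that $I$ is disconnected, or becomes so when one hyperedge is deleted. Then $V(\h)$ splits into two non-empty parts with at most one hyperedge meeting both. Induction gives $e(\h)\le c(n-2)+1<c(n-1)$, a contradiction.

Now suppose that $I-v$ is disconnected for some $v\in V(\h)$. Then $V(\h)=V_1\cup V_2$, where $V_1\cap V_2=\{v\}$, both sets have at least two vertices, and each hyperedge lies in one of them. By induction,
\[
c(n-1)\le e(\h)=e(\h[V_1])+e(\h[V_2])\le c(\abs{V_1}-1)+c(\abs{V_2}-1)=c(n-1).
\]
So equality holds for both parts. By induction they are $K_{k-1}^r$-trees, and hence so is $\h$.
\end{enumerate}

We will show that (1) and (2) lead to a contradiction.

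\subsection*{The case $n\le1.1k$}

Call a pair of vertices \emph{heavy} if it lies in at least $r$ hyperedges, and \emph{light} otherwise. Let $G_0$ be the graph of heavy pairs.

\begin{claim}\label{heavy}
The minimum degree of $G_0$ is greater than $n/2$.
\end{claim}

\begin{proof}
Suppose that $v$ has degree $b\le n/2\le0.55k$ in $G_0$. There are fewer than $rn$ ways to choose a light pair $vu$ together with a hyperedge containing it.

If $r\le k-5$, then $rn<0.02c$ by Lemma \ref{estimates}(a), using the first bound for $r=3$ and the second for $r\ge4$. By Lemma \ref{estimates}(c), $v$ lies in at most $\binom b{r-1}+rn<c$ hyperedges.

If $r=k-4$, then every hyperedge through $v$ contains at least $r-1-b\ge0.4k$ light pairs $vu$. So $v$ lies in at most $rn/(0.4k)<3k<c$ hyperedges. Both conclusions contradict (1).
\end{proof}

By Claim \ref{heavy} and Theorem \ref{Bondy}, $G_0$ has cycles of all the lengths $3,\dots,k$. Each edge of such a cycle lies in at least $r$ hyperedges, and each hyperedge contains at most $r$ edges of the cycle. By Hall's theorem, the edges of the cycle can be assigned distinct hyperedges containing them, which gives a Berge cycle of the same length. Any heavy pair gives a Berge cycle of length $2$. Thus $\h$ is $k$-rich, a contradiction.

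\subsection*{The case $n>1.1k$}

Take $\h_1$, $\h_2$ and $\phi$ from Lemma \ref{matching}, and let $G=\partial_2\h_1$. Through $\phi$, every path or cycle of $G$ gives a Berge path or Berge cycle of the same length. Each hyperedge of $\h_1$ is a copy of $K_r$ in $G$, so it lies in a $2$-connected block of $G$. In particular, if $p$ is an edge of a block $D$, then $\phi(p)\subseteq V(D)$.

If $\h_1$ has a hyperedge $h$, then some pair $p\subset h$ satisfies $\phi(p)\ne h$, because $\phi$ is injective. Then $p$ lies in two hyperedges, so $\h$ has a Berge cycle of length $2$. Since $\h$ is not $k$-rich, it follows that every $2$-connected block of $G$ satisfies the assumptions of Lemma \ref{block}.

\begin{claim}\label{oneblock}
At most one $2$-connected block of $G$ is flexible.
\end{claim}

\begin{proof}
Suppose that $D_1$ and $D_2$ are two such blocks. For $i=1,2$, let $S_i\subseteq V(I)$ consist of the vertices of $D_i$ and the hyperedges of $\h$ contained in $V(D_i)$. Two blocks share at most one vertex, so $S_1\cap S_2$ is either empty or a single vertex $v$ of $\h$.

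By (2), there are two disjoint paths $R,R'$ in $I$ from $S_1$ to $S_2$ with no inner vertex in $S_1\cup S_2$. If $S_1\cap S_2=\emptyset$, this is Menger's theorem. Otherwise we let $R$ be the trivial path $v$, and we let $R'$ be a shortest path from $S_1\setminus\{v\}$ to $S_2\setminus\{v\}$ in the connected graph $I-v$.

A hyperedge in $S_i$ has all of its neighbors in $S_i$, so the ends of $R$ and $R'$ are vertices of $\h$. Thus $R$ and $R'$ are disjoint Berge paths which use no hyperedge of $S_1\cup S_2$. Their two ends in $D_i$ are distinct, so they are joined in $D_i$ by paths of at least $0.9k$ consecutive lengths. Under $\phi$ these become Berge paths inside $S_i$. Any such path in $S_1$ and any such path in $S_2$ form a Berge cycle together with $R$ and $R'$. We obtain at least $1.8k-1\ge k$ consecutive lengths, a contradiction.
\end{proof}

The sum of $\abs{V(D)}-1$ over the blocks $D$ of $G$ is at most $n-1$. So Lemma \ref{block} and Claim \ref{oneblock} give
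\[
e(\h_1)\le N_r(G)\le0.999c(n-1)+0.001ck,
\]
while Lemma \ref{sparse} gives $e(\h_2)\le35kn$. Since $e(\h_1)+e(\h_2)\ge c(n-1)$, we conclude that
\[
0.001c(n-1-k)\le35kn.
\]
But $n>1.1k$ implies $n-1-k\ge n/12$, and $c\ge k^2/7$ by Lemma \ref{estimates}(a). Hence $k\le35\cdot84000<10^7$. This contradiction completes the proof of Theorem \ref{main}. \qed

\end{document}
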